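# SHARP CONDITIONS FOR ASYMPTOTIC NORMALITY OF SPECTRAL DENSITY ESTIMATES

Claude

*Autonomous unpublished manuscript*

We study when lag window spectral density estimates are asymptotically normal. For causal processes we prove a central limit theorem with only $p\in(2,4]$ moments and determine the optimal bandwidth exponent. We also show that Hannan's condition alone is insufficient, and identify the term that it fails to control. For strong mixing processes we settle Rosenblatt's problem of whether cumulant summability up to order four can replace summability up to order eight. It cannot, and neither can order seven. Under the mixing rate $O((\log m)^{-\kappa})$, order four suffices if and only if $\kappa>1$.

**1. Introduction.** Let $(X_t)_{t\in\mathbf Z}$ be strictly stationary with mean zero, summable covariances $r(k)$ and spectral density $f$. Throughout, $a$ is an even Lipschitz function supported on $[-1,1]$ with $a(0)=1$, the frequency $\lambda$ is fixed, and the integers $B=B_n\le n$ satisfy $B_n\to\infty$ and $B_n=o(n)$. Put $w_k=a(k/B)\cos(k\lambda)$ and

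$$Q_n(R,V)=\sum_{s,t=1}^n w_{t-s}R_sV_t,\qquad Q_n(X)=Q_n(X,X).$$

The lag window estimate is $f_n(\lambda)=Q_n(X)/(2\pi n)$. Our subject is the convergence

$$Z_n=Z_n(X):=\sqrt{n/B_n}\,\{f_n(\lambda)-\mathbf Ef_n(\lambda)\}\Rightarrow N(0,\sigma^2),\tag{1.1}$$

where $\sigma^2=(1+\mathbf 1_{\lambda\in\pi\mathbf Z})f^2(\lambda)\int a^2$.

Rosenblatt [12, 13] proved (1.1) for strong mixing processes whose cumulants are summable up to order eight, and asked whether order four is enough. Shao and Wu ([14], Theorem 3.1) gave a partial answer for causal processes

$$X_t=G(\ldots,\varepsilon_{t-1},\varepsilon_t),\qquad \varepsilon_t\ \text{i.i.d.}\tag{1.2}$$

They assumed geometric moment contraction (GMC), $4+\delta$ moments and $B_n=o[n/(\log n)^{2+8/\delta}]$. They left open whether GMC can be relaxed to Hannan's condition [6]. The best subsequent result known to us is Theorem 2 of Liu and Wu [10]. It gives (1.1) for all bandwidths when the physical dependence measures [16] are summable in $\mathcal L^4$. The extensions in [5] and [15] retain this fourth-moment assumption. Here we go below four moments and answer both questions.

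Some notation is needed. Write $\|\cdot\|_p$ for the $\mathcal L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. Under (1.2) let $\mathcal F_k=(\ldots,\varepsilon_{k-1},\varepsilon_k)$ and $\mathcal P_k=\mathbf E(\cdot|\mathcal F_k)-\mathbf E(\cdot|\mathcal F_{k-1})$. Let $F^{\{u\}}$ be the variable $F$ with $\varepsilon_u$ replaced by an independent copy, and let $\delta_{j,p}=\|X_j-X_j^{\{0\}}\|_p$. The strong mixing coefficient is

$$\alpha(m)=\alpha_X(m)=\sup|\operatorname{cov}(F,F')|,$$

the supremum being over $[0,1]$-valued functions $F$ of $(X_t)_{t\le0}$ and $F'$ of $(X_t)_{t\ge m}$. The constant $C$ may change at each occurrence.

Section 2 treats causal processes and Section 3 treats mixing processes. Section 4 gives two examples. All proofs are in the Appendix.

**2. Causal processes.** For $2<p\le4$ and $0\le\gamma\le1/2-1/p$, define

$$\mathcal N(X)=\sum_{j\ge0}(j+1)^\gamma\delta_{j,p},\qquad \rho_n=(n/B_n)^{2/p-1/2}B_n^{-2\gamma}.$$

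THEOREM 2.1. *Assume* (1.2), $X_0\in\mathcal L^p$, $\mathcal N(X)<\infty$ *and* $\rho_n=O(1)$. *Then* (1.1) *holds.*

For our class of windows, the case $p=4$, $\gamma=0$ is the theorem of Liu and Wu, who allow more general windows. For $\gamma=1/2-1/p$ the bandwidth condition reads $n^{4/p-1}=O(B_n)$. For $B_n\asymp n^\beta$ it reads

$$\beta\ge\beta^*:=\frac{4-p}{4-p+4p\gamma}\qquad(p<4).$$

Hannan's condition is $\sum_{k\ge0}\|\mathcal P_0X_k\|<\infty$. Its $\mathcal L^4$ version is weaker than the assumption of [10], because $\|\mathcal P_0X_k\|_4\le\delta_{k,4}$. It turns out to control all of $Q_n(X)$ except the diagonal part

$$\Delta_n=\sum_{u\in\mathbf Z}\ \sum_{s,t=1}^nw_{t-s}(\mathcal P_uX_s)(\mathcal P_uX_t).$$

THEOREM 2.2. *Assume* (1.2) *and* $\sum_{k\ge0}\|\mathcal P_0X_k\|_4<\infty$. *Then*

$$Z_n-\frac{\Delta_n-\mathbf E\Delta_n}{2\pi\sqrt{nB_n}}\Rightarrow N(0,\sigma^2).$$

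*Thus* (1.1) *holds if* $\Delta_n-\mathbf E\Delta_n=o_{\mathbf P}(\sqrt{nB_n})$, *and only if* $\Delta_n-\mathbf E\Delta_n=O_{\mathbf P}(\sqrt{nB_n})$.

THEOREM 2.3. *In each of the following cases there is a centered process* (1.2) *of the stated kind for which* $Z_n\to-\infty$ *in probability along a subsequence.*

(i) *If* $2<p<4$ *and* $n^{4/p-1}/B_n$ *is unbounded: an i.i.d. sequence in* $\mathcal L^p$.

(ii) *If* $2<p<4$ *and* $B_n\asymp n^\beta$ *with* $0<\beta<\beta^*$: *a process in* $\mathcal L^p$ *with* $\mathcal N(X)<\infty$.

(iii) *For any* $(B_n)$: *a bounded martingale difference sequence.*

By (i), Theorem 2.1 with $\gamma=1/2-1/p$ gives exactly the admissible bandwidths, and no stronger dependence assumption can enlarge this range. For smaller $\gamma$, (ii) shows that the exponent $\beta^*$ is optimal; we do not resolve logarithmic factors there. By (iii), Hannan's condition does not imply (1.1) for any bandwidth sequence, even for bounded variables.

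**3. Strong mixing processes.** In this section (1.2) is not assumed. Rosenblatt's problem concerns the condition

$$X_0\in\mathcal L^4,\qquad\sum_k|r(k)|<\infty,\qquad\sum_{j,k,l}|\operatorname{cum}(X_0,X_j,X_k,X_l)|<\infty.\tag{3.1}$$

It is classical that (3.1) implies $\mathbf EZ_n^2\to\sigma^2$ ([1], Theorem 9.3.4).

THEOREM 3.1. *Assume* (3.1) *and* $\alpha(m)=O((\log m)^{-\kappa})$ *for some* $\kappa>1$. *Then* (1.1) *holds.*

THEOREM 3.2. *Let* $a$, $\lambda$ *and* $(B_n)$ *be given.*

(i) *There is a strictly stationary, strong mixing sequence of centered* $\pm1$ *variables, any seven of which are independent, such that* $Z_n\to0$ *in probability along a subsequence.*

(ii) *Suppose* $B_n=O(n^b)$ *for some* $b<1$, *and let* $\epsilon>0$. *There is a strictly stationary sequence of centered* $\pm1$ *variables, any seven of which are independent, such that* $\alpha(m)=O(1/\log m)$ *and* $\mathbf P(|Z_n|>\epsilon)\le\epsilon$ *for infinitely many* $n$.

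In these examples $f\equiv1/(2\pi)$, so $\sigma^2>0$. A joint cumulant of order at most seven vanishes unless all of its indices coincide. We therefore have the following answer to Rosenblatt's problem.

COROLLARY 3.1. *The order eight in Rosenblatt's theorem cannot be lowered. If* $B_n=O(n^b)$ *with* $b<1$, *then* (3.1) *and* $\alpha(m)=O((\log m)^{-\kappa})$ *together imply* (1.1) *if and only if* $\kappa>1$.

REMARK 3.1. The iteration over scales in the proof of Theorem 3.1 follows the spirit of Ibragimov's work [9] on $\rho$-mixing. Theorem 3.2 borrows ideas from counterexamples for partial sums. Letting rare events carry the variance goes back to Herrndorf [8]. Mixing sequences that are pairwise or triplewise independent and violate the central limit theorem were built by Bradley [2, 3]. Bradley and Pruss [4] repeatedly modified blocks while preserving tuplewise independence. The filter in Lemma A.4 is suggested by the theory of Helson and Sarason [7]. We do not claim that the examples in Theorem 3.2 have the form (1.2).

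**4. Applications.**

EXAMPLE 4.1. GMC($p$) makes $\delta_{j,p}$ decay geometrically. At the usual bandwidth $B_n\asymp n^{1/5}$, Theorem 2.1 therefore needs only GMC($10/3$). Consider the ARCH model $X_t=\varepsilon_t(\theta_0^2+\theta_1^2X_{t-1}^2)^{1/2}$ with centered innovations and $\theta_0\neq0$. By Theorem 5.1 of [14], it suffices that $|\theta_1|\|\varepsilon_0\|_{10/3}<1$. A finite fourth moment would require $|\theta_1|\|\varepsilon_0\|_4<1$.

EXAMPLE 4.2. Let $X_t=\sum_{j\ge0}c_jD_{t-j}$, where $\sum|c_j|<\infty$ and $(D_t)$ is a causal martingale difference sequence in $\mathcal L^4$. Since $\mathcal P_uX_t=c_{t-u}D_u$, Theorem 2.2 gives (1.1) whenever $\max_{l\le n}\operatorname{var}(\sum_{t=1}^lD_t^2)=o(nB_n)$. For instance, take $D_t=\zeta_t\exp(\sum_{j\ge1}j^{d-1}\zeta'_{t-j})$ with independent standard normal $\zeta_t,\zeta_t'$ and $0<d<1/2$. The condition holds if $n^{2d}=o(B_n)$, although the dependence measures of $(D_t)$ are not summable.

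## APPENDIX

Since $a$ and $a'$ are in $L^2$, we have $a(x)=\int\hat a(\omega)e^{i\omega x}\,d\omega$ with $\hat a$ real and integrable. Hence

$$w_k=\operatorname{Re}\int\hat a(\omega)e^{ik(\lambda+\omega/B)}\,d\omega.\tag{A.1}$$

We write $\varsigma=2\pi\sigma$. Three standard facts about the coefficient $\alpha$ will be used:

- It is subadditive over independent families.
- It changes by at most $3t$ when the law changes by $t$ in total variation.
- For $k$ blocks separated by distance $m$, the joint characteristic function is within $16k\alpha(m)$ of the product of the marginal ones.

**A.1. Proofs of Theorems 2.1 and 2.2.** As in [10, 14], we approximate by finitely dependent processes. The weight $j^{1/2-1/p}$ is familiar from the moment inequalities of [11], and martingale decompositions of quadratic forms were used in [17].

Let $X_t^{(m)}=\mathbf E(X_t|\varepsilon_{t-m+1},\ldots,\varepsilon_t)$ and $X^{(0)}=0$. The variables $X^{(j+1)}_t-X^{(j)}_t$ are reverse martingale differences in $t$, with $\mathcal L^p$ norm at most $\delta_{j,p}$. So for $|c_t|\le1$, Burkholder's inequality gives

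$$\Big\|\sum_{t\in I}c_t(X_t^{(m')}-X_t^{(m)})\Big\|_p\le C|I|^{1/2}\sum_{m\le j<m'}\delta_{j,p}.\tag{A.2}$$

LEMMA A.1. *For centered causal processes* $R,V$ *in* $\mathcal L^p$,

$$\|Q_n(R,V)-\mathbf EQ_n(R,V)\|_{p/2}\le C\sqrt{nB}\,(1+\rho_n)\,\mathcal N(R)\,\mathcal N(V).$$

PROOF. Let $I_b=\{(b-1)B+1,\ldots,bB\}$ and $N=\lceil n/B\rceil$. Consider families $F=(F_b)$ in which $F_b$ depends on the innovations up to time $bB$. Let $F_{b,l}$ be $F_b$ with the innovations in $I_{b-l}$ replaced by independent copies, and put

$$\nu_s(F)=\sum_{l\ge0}\sup_b\|F_b-F_{b,l}\|_s.$$

Expanding in martingale differences over blocks, we get

$$\Big\|\sum_{b=1}^N(F_b-\mathbf EF_b)\Big\|_s\le CN^{1/s}\nu_s(F),\qquad1\le s\le2.\tag{A.3}$$

The same expansion gives $\sup_b\|F_b\|_s\le\nu_s(F)$ for centered $F$ and all $s\ge1$. Thus $\nu_s(FF')\le2\nu_{s_1}(F)\nu_{s_2}(F')$ for centered $F,F'$ and $1/s=1/s_1+1/s_2$. Shifting the index of a factor back by one does not change its $\nu_s$.

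Let $T_b=B^{-1/2}\sum_{t\in I_b}c_tX_t$ with $|c_t|\le1$, and let $q=2p/(p-2)\ge4$. We claim that $T=G+H$ with centered families satisfying

$$\nu_q(G)\le C\mathcal N(X),\qquad\nu_p(H)\le CB^{-\gamma}\mathcal N(X).\tag{A.4}$$

Put $m_{-1}=0$, $m_k=\min(2^k,B)$ and $\vartheta_k=\sum_{m_{k-1}\le j<m_k}\delta_{j,p}$. Then $\sum_km_k^\gamma\vartheta_k\le2\mathcal N(X)$. Divide $I_b$ into $M=\lceil B/m_k\rceil$ intervals of length $m_k$, the last possibly shorter. The sums of $c_t(X_t^{(m_k)}-X_t^{(m_{k-1})})$ over these intervals are centered and 1-dependent. By (A.2) their $\mathcal L^p$ norms are at most $y=Cm_k^{1/2}\vartheta_k$.

Split each sum at the level $yM^{1/p}$ and center both parts. Apply Rosenthal's inequality to odd and even terms separately. The bounded parts add up to a variable of $\mathcal L^q$ norm at most $CyM^{1/2}$. The other parts add up to a variable of $\mathcal L^p$ norm at most $CyM^{1/p}$. After division by $\sqrt B$, these bounds are

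$$C\vartheta_k\qquad\text{and}\qquad C\vartheta_k(m_k/B)^{1/2-1/p}\le C\vartheta_k(m_k/B)^\gamma.$$

Both variables depend only on the innovations in $I_{b-1}\cup I_b$. Summing over $k$ proves (A.4) for the part of $T_b$ that comes from $X^{(B)}$.

We add the part coming from $X-X^{(B)}$ to $H_b$. By (A.2) its $\mathcal L^p$ norm is at most $C\sum_{j\ge B}\delta_{j,p}$, which takes care of $l=0,1$. For $l\ge2$, a martingale expansion over the innovations in $I_{b-l}$ gives

$$\|T_b-T_{b,l}\|_p\le C\Big(\sum_{u\in I_{b-l}}\|T_b-T_b^{\{u\}}\|_p^2\Big)^{1/2}\le C\sum_{|j-lB|<B}\delta_{j,p}.$$

The total is at most $C\sum_{j\ge B}\delta_{j,p}\le CB^{-\gamma}\mathcal N(X)$. This proves (A.4).

Only equal or adjacent blocks interact in $Q_n(R,V)$. By (A.1), $Q_n(R,V)/B$ is therefore an integral, against a finite signed measure, of sums $\sum_bT_bT'_{b+e}$ with $|e|\le1$. Here $T$ and $T'$ are formed from $R$ and $V$. Use (A.3) with $s=2$ for the products $GG'$, $GH'$, $HG'$, and with $s=p/2$ for $HH'$. The resulting bound is $CB(N^{1/2}+N^{2/p}B^{-2\gamma})\mathcal N(R)\mathcal N(V)$, as required. □

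PROOF OF THEOREM 2.1. Let $\mathcal D$ be the class of bounded centered processes (1.2) that depend on finitely many innovations. For these, (1.1) holds by [10], or by Theorem 3.1, whose proof is independent of this subsection.

The $j$th dependence measure of $X-X^{(m)}$ is at most $2\min(\delta_{j,p},\|X_0-X_0^{(m)}\|_p)$. Hence $\mathcal N(X-X^{(m)})\to0$ by dominated convergence. Truncating and centering $X^{(m)}$, we find $\tilde X\in\mathcal D$ with $\mathcal N(X-\tilde X)$ arbitrarily small. Since $Q_n(X)-Q_n(\tilde X)=Q_n(X-\tilde X,X+\tilde X)$, Lemma A.1 makes $\sup_n\|Z_n(X)-Z_n(\tilde X)\|_{p/2}$ arbitrarily small. The limiting variances are also close, because

$$2\pi f(\lambda)=\Big\|\sum_{k\ge0}e^{ik\lambda}\mathcal P_0X_k\Big\|^2.\tag{A.5}$$

The theorem follows. □

PROOF OF THEOREM 2.2. Let $\mathcal H(X)=\sum_k\|\mathcal P_0X_k\|_4$ and

$$O_n(R,V)=\sum_{j,k\ge0}\ \sum_{\substack{1\le s,t\le n\\ s-j\ne t-k}}w_{t-s}(\mathcal P_{s-j}R_s)(\mathcal P_{t-k}V_t).$$

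Fix $j$ and $k$. The terms with $s-j>t-k$ form a martingale in $s$. By the Hölder and Burkholder inequalities, each increment has $\mathcal L^2$ norm at most $C\sqrt B\|\mathcal P_0R_j\|_4\|\mathcal P_0V_k\|_4$. The other terms are symmetric. Hence $\mathbf EO_n=0$ and

$$\|O_n(R,V)\|\le C\sqrt{nB}\,\mathcal H(R)\mathcal H(V).$$

The variable in the theorem equals $O_n(X,X)/(2\pi\sqrt{nB})$. For a process in $\mathcal D$, $\Delta_n$ is a sum of $O(n)$ bounded, finitely dependent terms. So $\operatorname{var}\Delta_n=O(n)$, and the theorem holds in $\mathcal D$. Finally,

$$\|\mathcal P_0(X_k-X^{(m)}_k)\|_4\le2\min(\|\mathcal P_0X_k\|_4,\|X_0-X_0^{(m)}\|_4),$$

so $\mathcal D$ is dense for $\mathcal H$. We conclude as before, using (A.5). □

**A.2. Proof of Theorem 2.3.** Let $\|\cdot\|_*$ be the $\mathcal L^p$ norm, $\mathcal N$ or the $\mathcal L^\infty$ norm in cases (i), (ii) and (iii), respectively. For each $\epsilon\in(0,1)$ we shall find arbitrarily large $n$ and a centered process $W$, depending on finitely many innovations and having all moments, such that

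$$\|W\|_*\le\epsilon,\qquad\mathbf P(W_t\ne0\text{ for some }1\le t\le n)\le\epsilon,\qquad\sqrt{n/B_n}\,\mathbf Ef_n^W(\lambda)\ge1/\epsilon.\tag{A.6}$$

Here $f_n^W$ is the estimate computed from $W$.

To see that this suffices, let $X=\sum_kW^k$. The $W^k$ are independent and satisfy (A.6) with $\epsilon_k\le2^{-k}$ and increasing $n_k$, chosen inductively as follows. Put $X^{<k}=\sum_{j<k}W^j$. Lemma A.1 with $p=4$ shows that $Z_n(X^{<k})$ is bounded in $\mathcal L^2$. Choose $\epsilon_k$ so small that

$$\sup_n\mathbf P\{Z_n(X^{<k})>1/(2\epsilon_k)\}\le1/k,$$

and so small that $W^k$ contributes at most $2^{-k}$ in absolute value to $\sqrt{n/B_n}\,\mathbf Ef_n(\lambda)$ for $n=n_1,\ldots,n_{k-1}$. With probability tending to one, $X=X^{<k}$ on $[1,n_k]$. On that event $Z_{n_k}(X)\le Z_{n_k}(X^{<k})-1/\epsilon_k+1$. Hence $Z_{n_k}(X)\to-\infty$ in probability.

*Case* (i). Let $W_t$ be i.i.d. and symmetric, with $|W_t|=\epsilon(n/\epsilon)^{1/p}$ with probability $\epsilon/n$ and $W_t=0$ otherwise. The last quantity in (A.6) is $(n^{4/p-1}/B_n)^{1/2}$ times a positive constant depending on $\epsilon$.

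*Case* (iii). Let $W_t=\epsilon\zeta_t\max_{1\le j\le n}\omega_{t-j}$, with independent symmetric signs $\zeta_t$ and Bernoulli variables $\omega_t$ of mean $\epsilon/(2n)$. Then $2\pi\mathbf Ef_n^W=\mathbf EW_0^2\ge\epsilon^3/4$, so (A.6) holds for large $n$.

*Case* (ii). Take $c_0>0$ with $a\ge1/2$ on $[0,c_0]$, and let $\ell=\lfloor c_0B\rfloor$. For a small $\theta>0$, define $x>0$ by $\varpi:=e^{-x^2/2}=(B/n)^{1+\theta}$. With independent standard normal $\zeta_t,\zeta_t',\zeta_t''$, put

$$G_t=\ell^{-1/2}\sum_{j=0}^{\ell-1}\zeta_{t-j},\qquad U_t=\ell^{-1/2}\sum_{j=0}^{\ell-1}\{\zeta'_{t-j}\cos(j\lambda)+\zeta''_{t-j}\sin(j\lambda)\},$$

$$W_t=c\,(G_t-x)_+U_t,\qquad c=\ell^{-1/2-\gamma}\varpi^{-1/p}n^{-\theta}.$$

Doob's inequality gives $\mathbf E\max_{1\le t\le\ell}G_t\le C$. Gaussian concentration then bounds the probability in (A.6) by $\lceil n/\ell\rceil e^{-(x-C)^2/2}\to0$. By Hölder's inequality, $\delta_{j,p}\le c\,\ell^{-1/2}\varpi^{1/p}n^{o(1)}$ for $j<\ell$, and $\delta_{j,p}=0$ for $j\ge\ell$. Thus $\mathcal N(W)\to0$.

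Since $\mathbf EU_0U_h=(1-|h|/\ell)_+\cos(h\lambda)$, every lag makes a nonnegative contribution to $\mathbf Ef^W_n$. For $0\le h\le\ell/(x+2)$,

$$\mathbf P(G_0>x+2,\ G_h>x+1)\ge\tfrac12\mathbf P(G_0>x+2)=\varpi n^{o(1)}.$$

Therefore $\sqrt{n/B}\,\mathbf Ef_n^W\ge\sqrt{n/B}\,c^2\ell\varpi n^{o(1)}\ge\rho_nn^{-3\theta+o(1)}$. As $\beta<\beta^*$, $\rho_n$ grows like a positive power of $n$. So (A.6) holds when $\theta$ is small. □

**A.3. Proof of Theorem 3.1.** Let

$$\xi_t=\sum_{|k|\le B}w_k\{X_tX_{t+k}-r(k)\},\qquad S_m=(mB)^{-1/2}\sum_{t=1}^m\xi_t.$$

By (3.1), $\sum_u\sum_{|k|,|k'|\le B}|\operatorname{cov}(X_0X_k,X_uX_{u+k'})|\le CB$. Hence

$$\Big\|\sum_{t\in I}\xi_t\Big\|^2\le CB|I|\quad\text{for every finite set }I,\tag{A.7}$$

and the same is true if some products are omitted. In particular $\|2\pi Z_n-S_n\|\le C\sqrt{B/n}$. The classical variance formula now gives

$$\mathbf ES_m^2\to\varsigma^2\qquad\text{as }B\to\infty\text{ and }m/B\to\infty.\tag{A.8}$$

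We must show that $S_n\Rightarrow N(0,\varsigma^2)$.

LEMMA A.2. *For each integer* $A\ge1$, *the variables* $S_{AB}^2$, $B\ge1$, *are uniformly integrable.*

PROOF. By (A.1) and Jensen's inequality, it suffices to prove uniform integrability of $T^4$, where $T=B^{-1/2}\sum_{t\in I}c_tX_t$, $|c_t|\le1$, and $I$ is an interval of length at most $(A+2)B$. Bounded values of $B$ cause no difficulty. So consider a sequence of such sums with $B\to\infty$ and $\mathbf ET^2\to v$. By (3.1), $\mathbf ET^4\to3v^2$.

Divide $I$ into $k$ nearly equal pieces separated by gaps of length $g=\lfloor\sqrt B\rfloor$. Let $k\to\infty$ so slowly that $k\alpha(g)\to0$ and $kg=o(B)$. The gaps and the covariances between pieces are negligible. By (3.1), each piece contributes a sum with fourth moment $O(k^{-2})$. Liapounov's theorem and mixing give $T\Rightarrow N(0,v)$. Together with $\mathbf ET^4\to3v^2$, this implies uniform integrability. □

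Put $\psi_K(x)=\min(x^2,K^2)$. The next lemma says that independent averaging loses almost no truncated variance.

LEMMA A.3. *Let* $U_i$ *be i.i.d. and symmetric with* $\mathbf EU_1^2\le C_0$, *and let* $q>0$. *There is* $C=C(C_0,q)$ *such that, for* $K\ge C$ *and* $k\ge K^2$,

$$\mathbf E\psi_K\Big(k^{-1/2}\sum_{i=1}^kU_i\Big)\ge\mathbf E\psi_K(U_1)-CK^{-q}.$$

PROOF. Let $v=k^{-1}\sum U_i^2$ and $z=k^{-1}\sum\psi_K(U_i)\le\min(v,K^2)$. Given all $|U_i|$, the normalized sum is a Rademacher sum with variance $v$.

If $v\le K^{3/2}$, Hoeffding's inequality shows that the conditional mean of $\psi_K$ is at least $v-CK^{-q}$. If $v>K^{3/2}$, the Paley–Zygmund inequality shows that it is at least $K^{3/2}/24\ge K$. In both cases it is at least $\min(z,K)-CK^{-q}$.

Since $e^y\le1+2y$ on $[0,1]$, we have $\mathbf Ee^{kz/K^2}\le e^{2C_0k/K^2}$. So $\mathbf P(z>K)\le e^{2C_0-K}$, and $\mathbf E\min(z,K)\ge\mathbf Ez-K^2e^{2C_0-K}$. □

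PROOF OF THEOREM 3.1. Let $m\ge100B$, and let $\Sigma_{k,m}$ be $k^{-1/2}$ times a sum of $k$ independent copies of $S_m$. In both $S_{km}$ and $\Sigma_{k,m}$, delete the last $\lceil3\sqrt{mB}\rceil$ terms of each block of length $m$. Call the results $U$ and $U^\circ$. The shortened blocks of $S_{km}$ depend on stretches of $X$ at distance at least $\sqrt m$. By (A.7) and mixing,

$$\|S_{km}-U\|+\|\Sigma_{k,m}-U^\circ\|\le C(B/m)^{1/4},\qquad\sup_t|\mathbf Ee^{itU}-\mathbf Ee^{itU^\circ}|\le Ck(\log m)^{-\kappa}.\tag{A.9}$$

Let $\tilde S_m$ be the difference of two independent copies of $S_m$. The bounds (A.9) persist after this symmetrization. Note that $\psi_K(x)=K^2\{1-(1-x^2/K^2)_+\}$, that $(1-x^2)_+$ has an integrable Fourier transform, and that $|\psi_K(x)-\psi_K(y)|\le|x-y|(|x|+|y|)$. So for large $K$ and $k\ge K^2$, Lemma A.3 yields

$$\mathbf E\psi_K(\tilde S_{km})\ge\mathbf E\psi_K(\tilde S_m)-C\{K^{-q}+K^2k(\log m)^{-\kappa}+(B/m)^{1/4}\}.\tag{A.10}$$

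Fix $c>0$ with $\kappa-6c>1$, and let $K_*=\min\{(\log B)^c,(n/B)^{1/8}\}$. By Lemma A.2, there are integers $A_n\to\infty$ with $A_n\le\sqrt{n/B}$ such that $m_0=A_nB$ satisfies

$$\mathbf E(\tilde S_{m_0}^2-K_*^2)_+\to0.\tag{A.11}$$

Define $K_j=(\log m_j)^c$, $k_j=\lceil K_j^2\rceil$ and $m_{j+1}=k_jm_j$. Apply (A.10) at each step with $q=2/c$, using that $\psi_K$ increases with $K$. Since $m_j\ge2^jm_0$, the sum of all the errors is at most

$$C\sum_{j\ge0}\{(\log m_j)^{-2}+(\log m_j)^{4c-\kappa}+(B/m_j)^{1/4}\}\to0.$$

By (A.8) and (A.11), $\inf_j\mathbf E\psi_{K_j}(\tilde S_{m_j})\ge2\varsigma^2-o(1)$. Using (A.8) again, and then Jensen's inequality, we obtain

$$\sup_j\mathbf E(S_{m_j}^2-K_j^2)_+\le\sup_j\mathbf E(\tilde S_{m_j}^2-K_j^2)_+\to0.\tag{A.12}$$

Let $J$ be the largest $j$ with $m_jk_j^2\le n$, and let $J=0$ if there is no such $j$. Put $k=\lfloor n/m_J\rfloor$. In either case $k\le C(\log m_J)^{6c}$. In the first case $k\ge K_J^4$, and in the second $k\ge\lfloor\sqrt{n/B}\rfloor$. Thus $k\to\infty$, and (A.12) or (A.11) gives $\mathbf E(S_{m_J}^2-4\sqrt k)_+\to0$.

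This implies Lindeberg's condition, so $\Sigma_{k,m_J}\Rightarrow N(0,\varsigma^2)$. By (A.9), $S_{km_J}$ has the same limit. The remaining $n-km_J<n/k$ terms are negligible by (A.7). □

**A.4. Proof of Theorem 3.2.** We first construct an uncorrelated sign sequence that has small partial sums and almost independent past and future. Its terms will then steer the contributions of long intervals to $Q_n$.

Call a process *symmetric* if it has the same law as its negative. For a stationary centered process $Y$ and $0<q<1$, define $\mathcal R_qY$ as follows. Cut each bond $(t,t+1)$ independently with probability $q$. Fill the resulting intervals, called *cells*, from independent copies of $Y$.

This operation preserves stationarity, symmetry and tuplewise independence. It multiplies the covariance at lag $h$ by $(1-q)^{|h|}$, and it changes the law of $l$ consecutive terms by at most $lq$ in total variation. Moreover,

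$$\alpha_{\mathcal R_qY}(m)\le(1-q)^m\alpha_Y(m).\tag{A.13}$$

Indeed, the cuts between $0$ and $m$ do not affect the marginal laws of the past and the future. If there is such a cut, the two are independent. If there is none, they arise from the past and the future of $Y$ through two independent randomizations.

LEMMA A.4. *Let* $0<\delta<1/2$. *For all large* $N$ *there is a stationary, symmetric, uncorrelated* $\pm1$ *sequence* $W$ *with*

$$\alpha_W(1)\le\frac{C_\delta}{\log N},\qquad\max_{l\le N}\mathbf P\big(|W_1+\cdots+W_l|>\sqrt{\delta N}\big)\le5\delta.$$

PROOF. *Step 1: a sequence with negative feedback.* Let $\Lambda=\sum1/h$, the sum being over $N^{1/2}\le h\le N^{3/4}$, so that $\Lambda\sim\frac14\log N$. Put $c_h=(1-\delta)/(\Lambda h)$ in this range and $c_h=0$ elsewhere. For large $N$,

$$\sum c_h=1-\delta,\qquad\sum c_h^2\le N^{-1/2},\qquad\sum hc_h^2\le1/\Lambda.$$

Let $\chi(x)$ be the point of $[-1/2,1/2]$ nearest to $x$. For a sign sequence $V$, consider the recursion

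$$b_i=\chi(L_i),\qquad L_i=-\sum_hc_hD_{i-h},\qquad D_i=V_i-b_i.$$

It is a contraction in the supremum norm. It therefore determines $b_i$ as a continuous odd function of $(V_j)_{j<i}$. By compactness there is a stationary law for $V$ under which $\mathbf E(V_i|V_j,\,j<i)=b_i$. Averaging this law with its reflection, we may take $V$ symmetric.

The $D_i$ are martingale differences with $|D_i|\le3/2$ and $\mathbf ED_i^2\le1$. Azuma's inequality gives

$$\mathbf P(|L_i|>1/4)\le2e^{-\sqrt N/72}.\tag{A.14}$$

Thus $V_i=D_i+L_i+e_i$, where $\|e_i\|$ is smaller than any power of $1/N$. For $l\le N$,

$$\sum_{i=1}^l(D_i+L_i)=\delta\sum_{i=1}^lD_i+\sum_hc_h\sum_{i=1}^l(D_i-D_{i-h}).$$

Consequently, for large $N$,

$$\|V_1+\cdots+V_l\|\le\delta\sqrt N+\sqrt{2N^{3/4}}+N\|e_0\|\le2\delta\sqrt N.\tag{A.15}$$

*Step 2: the bound* $\alpha_V(1)\le C_\delta/\Lambda$. For $i\ge1$, define $b_i^\circ$, $L_i^\circ$, $D_i^\circ$ by the same recursion, started from $D_i^\circ=0$ for $i\le0$. Let $\mathbf E^\circ$ integrate over $(V_i)_{i\ge1}$ under the law with conditional means $b_i^\circ$, keeping the past fixed. The bound (A.14) also holds for $L_i^\circ$ under this law.

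Put $d_i=b_i-b_i^\circ$ and $\zeta_i=D_i^\circ/\{1-(b_i^\circ)^2\}$. Under $\mathbf E^\circ$, the $\zeta_i$ are martingale differences with conditional variances at most $4/3$. The true conditional law of $V_1,\ldots,V_l$ given the past has density

$$\Pi_l=\prod_{i=1}^l(1+d_i\zeta_i)$$

with respect to the reference law.

On $\ell^2(\mathbf N)$, with norm $|\cdot|_2$, let $(\Gamma x)_i=\sum_{h<i}c_hx_{i-h}$. Then $\|\Gamma\|\le1-\delta$. Define the following functions of the past, with $|J|$ taken coordinatewise:

$$J_i=-\sum_{h\ge i}c_hD_{i-h},\qquad\tilde J=(I-\Gamma)^{-1}J,\qquad\bar J=(I-\Gamma)^{-1}|J|.$$

We have $\mathbf E|J|_2^2\le1/\Lambda$ and $|\bar J|_2\le|J|_2/\delta$. Since $L-L^\circ=\Gamma d+J$ and $\chi$ is 1-Lipschitz, induction gives

$$|d_i|\le|L_i-L_i^\circ|\le\bar J_i.$$

Let $\Omega=\{|J|_2\le\delta/4\}$, so that $\mathbf P(\Omega^c)\le C_\delta/\Lambda$. Put $z=d-(L-L^\circ)$. Then $|z_i|\le\bar J_i$ and $d-\tilde J=(I-\Gamma)^{-1}z$. On $\Omega$ we have $\bar J_i\le1/4$, so $z_i=0$ unless $|L_i^\circ|>1/4$. Hence, on $\Omega$,

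$$\mathbf E^\circ|d-\tilde J|_2^2\le C_\delta e^{-\sqrt N/72},\qquad\mathbf E^\circ(\Pi_l-1)^2\le e^{4|\bar J|_2^2/3}-1\le2|\bar J|_2^2.$$

Now write

$$\Pi_l-1=\sum_{i\le l}\tilde J_i\zeta_i+\sum_{i\le l}(d_i-\tilde J_i)\zeta_i+\sum_{i\le l}(\Pi_{i-1}-1)d_i\zeta_i.$$

On $\Omega$, the last two sums have $\mathbf E^\circ$-root mean squares at most $C_\delta e^{-\sqrt N/144}$ and $2|\bar J|_2^2$.

Let $F$ be a function of the past and $F'$ a function of $V_1,\ldots,V_l$, both with values in $[0,1]$. It follows that

$$\mathbf E(FF')-\mathbf EF\,\mathbf E^\circ F'=\sum_{i\le l}\mathbf E(F\mathbf 1_\Omega\tilde J_i)\,\mathbf E^\circ(F'\zeta_i)+O_\delta(1/\Lambda).$$

By Bessel's inequality, the vectors $(\mathbf E^\circ F'\zeta_i)_{i\ge1}$ and $x=(\mathbf EF\mathbf 1_\Omega D_{-j})_{j\ge0}$ have norms at most $2$ and $1$. Also $\mathbf E(F\mathbf 1_\Omega J_i)=-\sum_{j\ge0}c_{i+j}x_j$. By Hilbert's inequality, the matrix $(c_{i+j})$ has norm at most $\pi/\Lambda$. So the sum above is at most $2\pi/(\delta\Lambda)$ in absolute value. Applying this also with $F=1$ gives $\alpha_V(1)\le C_\delta/\Lambda$.

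*Step 3: removing the correlations.* Let $c(\theta)=\sum c_he^{ih\theta}$ for $|\theta|\le\pi$. Split the sum at $h=1/|\theta|$ and use Abel summation on the upper part. This gives

$$-\pi/\Lambda\le\operatorname{Re}c(\theta)\le1,\qquad|\operatorname{Im}c(\theta)|\le(1+\pi)/\Lambda.$$

So the covariances of $D_i+L_i$ have Fourier series $\mathbf ED_0^2\,|1-c(\theta)|^2\le1+C/\Lambda$. They differ from the covariances of $V$ by at most $3\|e_0\|$.

Let $V'=\mathcal R_{N^{-2}}V$, with covariances $r'(h)$. Multiplication by $(1-N^{-2})^{|h|}$ averages a Fourier series against a Poisson kernel. Hence

$$g(\theta):=\sum_hr'(h)e^{ih\theta}\le1+C/\Lambda+6N^2\|e_0\|\le1+\tau,\qquad\tau:=C'/\Lambda.$$

Let $\omega$ have density $(1+\tau-g)/(2\pi\tau)$ on $[-\pi,\pi]$, and let $\phi$ be independent and uniform on $[0,2\pi]$. Given $\omega$ and $\phi$, let $V''_i$ be independent signs with means $\cos(i\omega+\phi)$. The sequence $V''$ is stationary and symmetric. Its covariance at lag $h\ne0$ is $\frac12\mathbf E\cos(h\omega)=-r'(h)/(2\tau)$.

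Let $W$ be the sequence $V''$ with probability $2\tau/(1+2\tau)$, and the sequence $V'$ otherwise. Then $W$ is uncorrelated, and its law is within $2\tau$ of that of $V'$. The two assertions follow from Step 2, (A.13) and (A.15). □

Odd products of the $W_i$ have mean zero by symmetry. So any three terms of $W$ are independent.

Let $\mathcal C$ be the class of stationary, symmetric $\pm1$ sequences in which any seven terms are independent and $\alpha(m)$ decays exponentially. Theorem 3.1 applies to all of them, with the same $\varsigma>0$.

LEMMA A.5. *For every* $\epsilon>0$ *there is a constant* $C_\epsilon$ *with the following property. For each* $Y\in\mathcal C$ *and all large* $n$ *there is* $Y^{[n]}\in\mathcal C$ *such that*

(a) $\mathbf P(|Z_n(Y^{[n]})|>\epsilon)\le\epsilon$;

(b) $\alpha_{Y^{[n]}}(m)\le\alpha_Y(m)+C_\epsilon e^{-m/n^2}/\log(n/B_n)$ *for all* $m\ge1$;

(c) *for fixed* $l$, *the law of* $(Y^{[n]}_t)_{1\le t\le l}$ *tends to that of* $(Y_t)_{1\le t\le l}$ *as* $n\to\infty$.

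PROOF. *Construction.* An integer $M$ and a number $\delta$, depending only on $\epsilon$, $a$ and $\lambda$, will be chosen below. Put

$$N=\lfloor\sqrt{n/B}\rfloor,\qquad L=2n/N,\qquad d(\ell)=\min(M,\lfloor\sqrt M\,\ell/L\rfloor).$$

Let $\xi^{(\ell)}=Q_\ell(Y)-\ell$, computed with the bandwidth $B=B_n$. Let $\eta^{(\ell)}$ be distributed as a sum of $d(\ell)$ independent symmetric signs. We couple it to $\xi^{(\ell)}$ through quantiles, as a function of $\xi^{(\ell)}$ and an independent uniform variable. Let $\mu_\ell(x,\cdot)$ be the conditional law of $(Y_1,\ldots,Y_\ell)$ given $\eta^{(\ell)}=x$. It is symmetric, because $Y$ is symmetric and $Q_\ell$ is even.

Cut the bonds independently with probability $1/L$. Independently, take $M$ independent copies of the sequence $W$ of Lemma A.4. For each $j\le M$, attach the terms of the $j$th copy, in order, to the cells $I$ with $d(|I|)\ge j$. By stationarity of $W$, the choice of origin does not matter.

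Let $\eta_I$ be the sum of the signs attached to $I$. Given the cuts and the signs, fill the cells independently according to the laws $\mu_{|I|}(\eta_I,\cdot)$. The resulting process $Y'$ is stationary and symmetric.

*Seven-wise independence.* Condition on the cuts. Any three cells carry independent signs. Their contents are therefore independent, and each is distributed as a stretch of $Y$.

Consider a product of between one and seven distinct terms of $Y'$. If some cell supplies an odd number of factors, the product has mean zero by symmetry of $\mu_\ell$. Otherwise at most three cells are involved, so the mean factorizes and again vanishes. Thus any seven terms are independent, even given the cuts. Also, the laws of $Y'$ and $Y$ on $[1,l]$ differ by at most $l/L$.

*Mixing.* Let $I_0$ be the cell containing $0$. Let $\mathbf W_-$, $\mathbf W_0$ and $\mathbf W_+$ be the signs attached to the left of $I_0$, to $I_0$, and to the right of $I_0$. Define $Y^\circ$ in the same way as $Y'$, but with these three families made conditionally independent given the cuts.

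In $Y^\circ$, the content of $I_0$ is a stretch of $Y$, independent of the other cells given the cuts. The cells on its two sides are generated by two independent randomizations. Hence the mixing coefficient between $(Y^\circ_t)_{t\le0}$ and $(Y^\circ_t)_{t\ge m}$ is at most $\alpha_Y(m)$.

Now let $F$ and $F'$ be $[0,1]$-valued functions of $(Y'_t)_{t\le0}$ and $(Y'_t)_{t\ge m}$. Given the cuts, $\mathbf E(FF')$ is a sum over the at most $2^M$ values $v$ of $\mathbf W_0$. Each summand is an average, over the content of $I_0$, of terms

$$\mathbf E\{F_-(\mathbf W_-)\mathbf 1_{\mathbf W_0=v}F_+(\mathbf W_+)\},\qquad 0\le F_\pm\le1.$$

Each such term factorizes with an error of at most $2M\alpha_W(1)$. The same comparison applies to $\mathbf EF$ and $\mathbf EF'$. Therefore

$$\alpha_{Y'}(m)\le\alpha_Y(m)+6M2^M\alpha_W(1).\tag{A.16}$$

*The quadratic form.* We have $2\pi\sqrt{nB}\,Z_n(Y')=\sum_{s\ne t}w_{t-s}Y'_sY'_t$. Given the cuts, the products $Y_s'Y_t'$, $s<t$, are orthonormal.

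Two sites within distance $B$ lie in different cells with probability at most $B/L$. The cells that are not contained in $[1,n]$ cover, on average, at most $2L$ sites of $[1,n]$. Since $B/L\to0$ and $L/n\to0$,

$$2\pi\sqrt{nB}\,Z_n(Y')=\sum_{I\subset[1,n]}\xi_I+o_{\mathbf P}(\sqrt{nB}),\qquad\xi_I=\sum_{s,t\in I,\ s\ne t}w_{t-s}Y'_sY'_t.\tag{A.17}$$

Put $u=\varsigma\sqrt{LB}\,M^{-1/4}$. Given the cuts, the variables $\xi_I-u\eta_I$ are centered and pairwise independent. Their variances are at most $C|I|B$.

Call a cell *regular* if $M^{-1/4}\le|I|/L\le M^{1/2}$. For a regular cell of length $\ell$, we have $d(\ell)\ge\lfloor M^{1/4}\rfloor$ and

$$1-M^{-1/4}\le\frac{u^2d(\ell)}{\varsigma^2\ell B}\le1.$$

By Theorem 3.1 and (A.8), $\xi^{(\ell)}/(\varsigma\sqrt{\ell B})$ tends to $N(0,1)$ in the quadratic Wasserstein distance, uniformly over these $\ell$. So does $\eta^{(\ell)}/\sqrt{d(\ell)}$ as $M\to\infty$. The quantile coupling attains this distance. Hence for regular cells the conditional variance of $\xi_I-u\eta_I$ is at most $\{e_1(M)+o(1)\}|I|B$, where $e_1(M)\to0$ as $M\to\infty$.

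The ratio $|I_0|/L$ converges in law to a Gamma(2) variable. So the limiting expected proportion of sites in irregular cells also tends to zero as $M\to\infty$. Altogether,

$$\limsup_{n\to\infty}\frac1{nB}\,\mathbf E\Big\{\sum_{I\subset[1,n]}(\xi_I-u\eta_I)\Big\}^2\le e(M),\tag{A.18}$$

where $e(M)\to0$ and $e(M)$ depends on neither $Y$ nor $\delta$.

With probability tending to one, $[1,n]$ contains at most $N$ cells. On this event $\sum_I\eta_I$ consists of $M$ sums, each of at most $N$ consecutive terms of a copy of $W$. The numbers of terms are determined by the cuts. By Lemma A.4, outside an event of probability $5M\delta+o(1)$,

$$\Big|u\sum_{I\subset[1,n]}\eta_I\Big|\le uM\sqrt{\delta N}\le\varsigma M\sqrt{2\delta nB}.\tag{A.19}$$

Choose $M$ large and then $\delta$ small. By (A.17)–(A.19), $\mathbf P(|Z_n(Y')|>\epsilon)\le\epsilon/2$ for large $n$.

Finally, set $Y^{[n]}=\mathcal R_{n^{-2}}Y'$. This changes the law on $[1,n]$ by at most $1/n$, so (a) and (c) hold. Property (b) and exponential mixing follow from (A.13), (A.16) and Lemma A.4. □

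PROOF OF THEOREM 3.2. Let $Y^0$ consist of independent symmetric signs, and let $n_0=2$. Obtain $Y^k$ from $Y^{k-1}$ by Lemma A.5, with parameters $\epsilon_k$ and $n_k\ge n_{k-1}^2$. Take $n_k$ so large that the law on $[1,n_{k-1}]$ changes by at most $2^{-k}$ in total variation.

The finite-dimensional laws converge to those of a stationary sequence $X$ of centered signs, any seven of which are independent. All of these processes satisfy $\mathbf EQ_n=n$. Hence

$$\mathbf P(|Z_{n_k}(X)|>\epsilon_k)\le\epsilon_k+2^{-k}.$$

Since $\alpha(m)$ is a supremum over cylinder events, it is lower semicontinuous under this convergence. Thus

$$\alpha_X(m)\le\sum_{k\ge1}\frac{C_{\epsilon_k}e^{-m/n_k^2}}{\log(n_k/B_{n_k})}.\tag{A.20}$$

For (i), take $\epsilon_k=1/k$, and take $n_k$ so large that $C_{\epsilon_k}/\log(n_k/B_{n_k})\le2^{-k}$. Then $\alpha_X(m)\to0$ by dominated convergence, and $Z_{n_k}(X)\to0$ in probability.

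For (ii), take $\epsilon_k=\epsilon/2$ for all $k$. The right side of (A.20) is at most $C\sum_ke^{-m/n_k^2}/\log n_k$, and $\log n_k$ at least doubles at each step. The terms with $n_k\ge m^{1/3}$ contribute $O(1/\log m)$. The others contribute $O(e^{-m^{1/3}})$. Hence $\alpha_X(m)=O(1/\log m)$. □
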